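# A short proof of pointwise weak existence for diffusions with 2-admissible weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin and Trutnau proved, for three families of weights, that the diffusion of a weighted elliptic Dirichlet form solves its stochastic differential equation from explicitly given starting points. We prove all cases of their theorem by one elementary argument, starting from the same classical heat kernel theorem. An averaging inequality gives both the process and the integrability of its drift, and differentiating the kernel in time gives the equation. No Fukushima decomposition, smooth measures, resolvent kernel bounds, part processes or capacities are needed. The argument applies to every 2-admissible weight.

## 1. Statements

### Setting

Let $d\ge2$, let $\rho\in L^1_{loc}(\mathbb R^d)$ be positive a.e., and put $m=\rho\,dx$. We write $B(x,r)$ for Euclidean balls, $V(x,r)=m(B(x,r))$, and $[h]_B=m(B)^{-1}\int_Bh\,dm$. Function spaces refer to Lebesgue measure unless $m$ is indicated. The constants $c,C>0$ may change from line to line.

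Throughout, $\rho$ is 2-admissible in the sense of [HKM]. We use three of the four defining properties.

- **(VD)** $V(x,2r)\le CV(x,r)$. Hence, for some $\nu$, we have $V(x,kr)\le Ck^\nu V(x,r)$ for all $k\ge1$.
- **(PI)** $\int_B|u-[u]_B|^2dm\le Cr^2\int_B|\nabla u|^2dm$ for every ball $B$ of radius $r$ and every bounded smooth $u$ on $B$.
- **(UG)** If $u_n$ are smooth on an open set $U$, and $u_n\to0$ and $\nabla u_n\to\vartheta$ in $L^2(U,m)$, then $\vartheta=0$.

Let $A=(A_{ij})$ be a symmetric measurable matrix field such that $a=A/\rho$ satisfies $\lambda^{-1}I\le a\le\lambda I$ for some $\lambda\ge1$. We take a Borel version for which this holds everywhere. The closure in $L^2(m)$ of
$$
\mathcal E(u,v)=\frac12\int\langle a\nabla u,\nabla v\rangle\,dm,\qquad u,v\in C_c^\infty(\mathbb R^d),
$$
is a strongly local regular Dirichlet form $(\mathcal E,H)$. Its semigroup $T_t$ has a jointly continuous kernel $p_t(x,y)$ with respect to $m$ (Section 2). Put $P_tf(x)=\int p_t(x,y)f(y)\,m(dy)$.

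When the distributions $(\operatorname{div}A)_i=\sum_j\partial_jA_{ij}$ belong to $L^1_{loc}$, set
$$
\sigma=\sqrt a,\qquad b=\frac{\operatorname{div}A}{2\rho}\in L^1_{loc}(m).
$$
We say that a process $X$ *solves the equation from $x$* if, under $\mathbb P_x$, there is a Brownian motion $W$ such that almost surely
$$
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds\qquad\text{for all }t\ge0,\tag{1}
$$
with the last integral absolutely convergent.

### The theorem of Shin and Trutnau

The following statement collects Theorems 3.9, 3.14, 4.1, 4.3 and 5.1 of [ST].

**Theorem 1.** *Assume one of the following, with the conditions on $A$ holding for all $i,j$.*

**Case 1.** *$d\ge3$ and $\rho=|x|^\alpha$ with $-d<\alpha<2$. Moreover $\partial_jA_{ij}\in L^1_{loc}$, and*

- *if $\alpha<0$, then $\partial_jA_{ij}/\rho\in L^q_{loc}$ for some $q$ with $0<2-d/q<1$;*
- *if $\alpha>2-d$, then $\partial_jA_{ij}\in L^p_{loc}$ for some $p$ with $0<2-\alpha-d/p<1$.*

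**Case 2.** *$\rho=|x|^\alpha$ with $\alpha\ge2$, and $\partial_jA_{ij}\in L^p_{loc}$ for some $p>d/2$.*

**Case 3.** *$\rho=e^\phi$, the functions $\phi$ and $\partial_jA_{ij}$ are in $L^\infty_{loc}$, and $\sup_Q|Q|^{-1}\int_Qe^{|\phi-\phi_Q|}dx<\infty$. Here $Q$ ranges over cubes and $\phi_Q$ is the Lebesgue mean.*

*Then there is a Hunt process $X$ with transition function $P_t$ and infinite lifetime. It solves the equation from every $x$ in Cases 1 and 3, and from every $x\ne0$ in Case 2.*

*If in addition $\sigma$ is continuous and $\nabla\sigma,b\in L^{2(d+1)}_{loc}$, then this non-explosive solution is strong and pathwise unique.*

### What is new

We deduce Theorem 1 from the following result, which has no case distinctions.

**Theorem 2.** *Let $\rho$ be any 2-admissible weight.*

*(i) $P_t$ is a Feller semigroup. It is the transition function of a Hunt process $X$ with continuous paths and infinite lifetime.*

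*(ii) If $\operatorname{div}A\in L^1_{loc}$, then $X$ solves the equation from every point of*
$$
S=\Big\{x\in\mathbb R^d:\ \int_0^1 r\,[\,|b|\,]_{B(x,r)}\,dr<\infty\Big\}.
$$

The only earlier proof of Theorem 1 that I know is the one in [ST]. It relies on the methods of [ST2], which are surveyed in [ST3] and used again in [Sh]. Related results obtained by elliptic regularity [AKR, BGS, LST] have different hypotheses. The two proofs compare as follows.

| Task | In [ST] | Here |
|---|---|---|
| Construct the process | Explicit volume estimates in Cases 1 and 2; a separate Dirichlet form construction in Case 3 | A fourth moment bound, from inequality (6) |
| Control the drift | Resolvent kernel bounds and continuity of Riesz potentials; Nash inequalities on exhausting domains in Cases 2 and 3 | The same inequality (6), then Hölder's inequality |
| Identify the equation | Smooth measures and the strict Fukushima decomposition [FOT, Theorem 5.5.5]; part processes in Cases 2 and 3; the capacity of the origin in Case 2 | The time derivative of $P_tf(x)$ |

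The reason for the saving is this. To apply the strict decomposition, [ST] bounds the potential of the localized drift uniformly in the starting point. The martingale property needs only that this potential be finite at the chosen starting point and almost everywhere. The second requirement is automatic.

Both proofs start from Sturm's general theorems, which supply the kernel appearing in the statement. Both use Zhang's uniqueness theorem for the last sentence of Theorem 1. We state these results below and verify their hypotheses. No lemma of [ST] or [ST2] is used.

The individual tools are classical. Section 2 follows the plan of [ST, §2], shortened by standard telescoping and chaining arguments (see [HK]). It does not need the extra assumption (HP2) made there on $\rho$. Section 3 uses the martingale problem of Stroock and Varadhan [SV], which was applied to Dirichlet forms with more integrable drifts in [AKR, BGS]. The condition defining $S$ is a one-point analogue of the Kato class condition.

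## 2. The heat kernel

By (UG), the gradient extends to the space $H_{loc}$ of functions that agree locally with elements of $H$. By approximation, (PI) holds on $H_{loc}$. The intrinsic distance of $\mathcal E$ is
$$
\delta(x,y)=\sup\{u(x)-u(y):\ u\in H_{loc}\cap C(\mathbb R^d),\ \langle a\nabla u,\nabla u\rangle\le1\text{ a.e.}\}.
$$
Denote its open balls by $D(x,r)$. We quote the following facts about strongly local regular Dirichlet forms, written in our notation.

**Theorem (Sturm).** *Suppose that $\delta$ is a metric which induces the usual topology and has compact closed balls.*

*(a) The metric $\delta$ is geodesic, so its balls are connected* [S2].

*(b) If $m$ is doubling on $\delta$-balls, then $T_t1=1$ a.e.* [S1, Theorem 4].

*(c) Suppose that in addition, for all $u\in H$ and all $D=D(x,r)$,*
$$
\int_D|u-[u]_D|^2dm\le Cr^2\int_{D(x,2r)}\langle a\nabla u,\nabla u\rangle\,dm.\tag{2}
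$$
*Then $T_t$ has a jointly continuous kernel* [S3, p. 286 and Corollary 4.2], *and*
$$
0\le p_t(x,y)\le C\,m(D(x,\sqrt t))^{-1/2}\,m(D(y,\sqrt t))^{-1/2}\,e^{-c\,\delta(x,y)^2/t}.
$$

To check the hypotheses we use one consequence of (VD), (PI) and the Cauchy–Schwarz inequality. If $B\subset B'$ are Euclidean balls of radii $r$ and $3r$, then
$$
\big|[u]_B-[u]_{B'}\big|^2\le Cr^2\,[\,|\nabla u|^2\,]_{B'}.\tag{3}
$$

**The metric.** Let $u$ be as in the definition of $\delta$, so that $|\nabla u|\le\sqrt\lambda$. Applying (3) along the balls $B(x,3^{-k}r)$ and summing gives $|u(x)-[u]_{B(x,r)}|\le Cr$. For $r=|x-y|$, both $B(x,r)$ and $B(y,r)$ lie in $B(x,3r)$, so (3) now shows that $u$ is Lipschitz.

The gradients of the mollifications of $u$ converge boundedly and a.e. to its classical gradient. By (UG), the latter equals $\nabla u$. Hence $u$ is $\sqrt\lambda$-Lipschitz. Using linear functions for the lower bound, we obtain
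$$
\lambda^{-1/2}|x-y|\le\delta(x,y)\le\lambda^{1/2}|x-y|.\tag{4}
$$
Together with (VD), this gives all the hypotheses except (2).

**The Poincaré inequality.** By (4), we can cover $D=D(x,r)$ by Euclidean balls $B_1,\dots,B_n$ of radius $r/(3\sqrt\lambda)$ centred in $D$, with $n\le n(d,\lambda)$. The tripled balls $3B_i$ lie in $D(x,2r)$, and each $m(B_i)$ is comparable to $m(D)$. Put
$$
J^2=\frac{r^2}{m(D)}\int_{D(x,2r)}|\nabla u|^2dm.
$$
If $B_i$ meets $B_j$, both lie in $3B_i$, and (3) gives $|[u]_{B_i}-[u]_{B_j}|\le CJ$. Since $D$ is connected, any two of the balls are linked by at most $n$ such steps. With (PI) on each $B_i$, this yields
$$
\int_D|u-[u]_D|^2dm\le\sum_i\int_{B_i}|u-[u]_{B_1}|^2dm\le C\,m(D)J^2,
$$
which proves (2).

**Consequences.** Sturm's theorem therefore applies. By (VD), $V(x,r)\le C(1+|x-y|/r)^\nu V(y,r)$. Using (4) and decreasing $c$, we get
$$
p_t(x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-c|x-y|^2/t}.\tag{5}
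$$
For fixed $t$ and for $x$ in a bounded set, the right side is at most $C'e^{-c'|y|^2}$, which is $m$-integrable by (VD). By dominated convergence, $P_tf$ is continuous for every bounded Borel $f$. The a.e. identities $P_t1=1$ and $P_{s+t}f=P_sP_tf$ therefore hold everywhere.

## 3. Proof of Theorem 2

On the shell $(k-1)r\le|y-x|<kr$, (5) and (VD) give
$$
p_{r^2}(x,y)\le\frac{Ck^\nu e^{-c(k-1)^2}}{V(x,kr)}\le\frac{Ck^{-6}}{V(x,kr)}.
$$
Summing over the shells, we obtain for every Borel $h\ge0$, every $x$ and every $r>0$
$$
P_{r^2}h(x)\le C\sum_{k\ge1}k^{-6}\,[h]_{B(x,kr)}.\tag{6}
$$

### Step 1. The process

Taking $h(y)=|y-x|^4$ in (6) gives
$$
\int|y-x|^4\,p_t(x,y)\,m(dy)\le Ct^2\qquad\text{for all }x\text{ and }t.
$$
By Kolmogorov's extension and continuity theorems, there is a Markov process $(X,\mathbb P_x)$ on $C([0,\infty),\mathbb R^d)$ with transition function $P_t$. For compactly supported Lipschitz $f$, the same bound gives
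$$
\|P_tf-f\|_\infty\le C\operatorname{Lip}(f)\sqrt t,\qquad |P_tf(x)|\le\frac{Ct^2\|f\|_\infty}{\operatorname{dist}(x,\operatorname{supp}f)^4}.
$$
So $P_t$ is a Feller semigroup, and $X$ with its usual augmented filtration $(\mathcal F_t)$ is a Hunt process. This proves (i). Every Hunt process with this transition function has the same law, so $X$ is the process considered in [ST].

### Step 2. The drift is integrable

Assume from now on that $\operatorname{div}A\in L^1_{loc}$. Let $0\le h\in L^1(m)$. Substitute $s=r^2$, apply (6), and split each integral at $kr=1$:
$$
\begin{aligned}
\int_0^tP_sh(x)\,ds&\le C\sum_{k\ge1}k^{-6}\int_0^{\sqrt t}r\,[h]_{B(x,kr)}\,dr\\
&\le C\int_0^1r\,[h]_{B(x,r)}\,dr+\frac{Ct\,\|h\|_{L^1(m)}}{V(x,1)}.
\end{aligned}
$$
Taking $h=(1+|b|)\mathbf 1_K$ with $K$ compact, we find
$$
\mathbb E_x\int_0^t\big((1+|b|)\mathbf 1_K\big)(X_s)\,ds<\infty\qquad(x\in S,\ t>0).\tag{7}
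$$
Paths are bounded on bounded time intervals. Hence, for $x\in S$, we have $\int_0^t|b(X_s)|\,ds<\infty$ for all $t$, $\mathbb P_x$-a.s.

### Step 3. The martingale problem

For $f\in C_c^\infty(\mathbb R^d)$ put
$$
Lf=\tfrac12\sum_{i,j}a_{ij}\,\partial_i\partial_jf+\langle b,\nabla f\rangle.
$$
Then $|Lf|\le C_f(1+|b|)\mathbf 1_{\operatorname{supp}f}$, so $Lf\in L^1(m)$. We claim that
$$
-\mathcal E(f,u)=\int u\,Lf\,dm\qquad\text{for all bounded }u\in H.\tag{8}
$$
For $u\in C_c^\infty$ this is integration by parts. In general, choose $u_n\in C_c^\infty$ converging to $u$ in $H$ and a.e., and choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(z)=z$ for $|z|\le\|u\|_\infty+1$. Then $\psi(u_n)\to u$ boundedly and a.e., and $\psi'(u_n)\nabla u_n\to\nabla u$ in $L^2(m)$. So (8) passes from $\psi(u_n)$ to $u$.

Fix $x$ and put $v_s=p_s(x,\cdot)$. This function is bounded by (5) and has integral one, so it lies in $L^2(m)$. The semigroup property and symmetry give $v_s=T_{s-\varepsilon}v_\varepsilon$ for $0<\varepsilon<s$. By the spectral theorem, $v_s\in H$, the map $s\mapsto v_s\in L^2(m)$ is smooth for $s>0$, and
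$$
\frac d{ds}P_sf(x)=\frac d{ds}\int fv_s\,dm=-\mathcal E(f,v_s)=P_sLf(x).
$$
The last equality is (8).

Now let $x\in S$. Integrate over $[\varepsilon,t]$ and let $\varepsilon\downarrow0$, using Step 1 and (7). We find that
$$
M^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds
$$
is $\mathbb P_x$-integrable and that $\mathbb E_xM^f_t=0$.

Since $b\in L^1_{loc}(m)$, Lebesgue's differentiation theorem for $m$ shows that $m(\mathbb R^d\setminus S)=0$. For each $s>0$ the law of $X_s$ has an $m$-density, so $X_s\in S$ a.s. For $x\in S$ and $s,t\ge0$, the Markov property therefore gives
$$
\mathbb E_x\big[M^f_{s+t}-M^f_s\mid\mathcal F_s\big]=\mathbb E_{X_s}M^f_t=0.
$$
Thus $M^f$ is a continuous $\mathbb P_x$-martingale for every $x\in S$.

### Step 4. The equation

Let $x\in S$. Choose $f$ equal to $y_i$, or to $y_iy_j$, on $B(0,n+1)$, and stop when $X$ leaves $B(0,n)$. These stopping times tend to infinity. Hence
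$$
N_t=X_t-x-\int_0^tb(X_s)\,ds
$$
and
$$
X^i_tX^j_t-\int_0^t\big(a_{ij}(X_s)+X^i_sb_j(X_s)+X^j_sb_i(X_s)\big)\,ds
$$
are continuous local martingales. Comparison with Itô's product formula gives $\langle N^i,N^j\rangle_t=\int_0^ta_{ij}(X_s)\,ds$. By Lévy's characterization,
$$
W_t=\int_0^t\sigma^{-1}(X_s)\,dN_s
$$
is a Brownian motion, and $N_t=\int_0^t\sigma(X_s)\,dW_s$. This is (1). ∎

## 4. Proof of Theorem 1

The weights $|x|^\alpha$ with $\alpha>-d$, and all Muckenhoupt $A_2$ weights, are 2-admissible [HKM, Chapter 15]. The weight in Case 3 is in $A_2$, because the means of $e^{\pm(\phi-\phi_Q)}$ over $Q$ are uniformly bounded. In every case $\operatorname{div}A\in L^1_{loc}$. So Theorem 2 applies, and we must show that the stated starting points lie in $S$.

Suppose that $V(x,r)\ge cr^{d+\gamma}$ for small $r$, and that $\operatorname{div}A$ is in $L^\ell$ near $x$ for some $\ell\ge1$. For small $r$, Hölder's inequality gives
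$$
r\,[\,|b|\,]_{B(x,r)}=\frac{r}{2V(x,r)}\int_{B(x,r)}|\operatorname{div}A|\,dy\le Cr^{1-\gamma-d/\ell}.
$$
Hence
$$
\gamma+d/\ell<2\quad\Longrightarrow\quad x\in S.\tag{9}
$$

**Points $x\ne0$ in Cases 1 and 2, and all points in Case 3.** Near $x$, the weight lies between two positive constants, so we take $\gamma=0$. The hypotheses supply an exponent $\ell>d/2$. It is $q$ if $\alpha<0$, it is $p$ if $\alpha\ge0$, and it is $\infty$ in Case 3. So (9) applies.

**The origin in Case 1.** Here $V(0,r)=cr^{d+\alpha}$, so we take $\gamma=\alpha$.

- If $\alpha>2-d$, take $\ell=p$.
- If $\alpha<2-d$, take $\ell=1$.
- If $\alpha=2-d$, any $\ell>1$ suffices. Since $q>d/2$, we can choose $s$ with $1-2/d<1/s<1-1/q$. Then $\rho\in L^s_{loc}$ and $b\in L^q_{loc}$. Hence $\operatorname{div}A=2\rho b\in L^\ell_{loc}$ with $1/\ell=1/s+1/q<1$.

In each case (9) gives $0\in S$. This proves the weak existence assertions.

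**Strong solutions.** Zhang's theorem [Z, Theorem 1.1] gives the following. If $\sigma$ is continuous, bounded and uniformly nondegenerate, and $\nabla\sigma,b\in L^{2(d+1)}_{loc}$, then (1) has a pathwise unique strong solution up to its explosion time.

Apply this with the Brownian motion $W$ of Step 4. By uniqueness, the strong solution agrees with $X$ up to its explosion time. Since $X$ is bounded on bounded time intervals, that time is infinite. So $X$ is the strong solution. ∎

## 5. A complement: the remaining starting points

This section is not needed for Theorem 1. It shows that outside $S$, only the absolute convergence of the drift integral at time zero can fail. In particular, it applies to the origin in Case 2.

**Proposition 3.** *Let $\rho$ be 2-admissible and $\operatorname{div}A\in L^1_{loc}$. Then (1) holds under $\mathbb P_x$ for every $x\in\mathbb R^d$, if the drift term is read as $\lim_{\varepsilon\downarrow0}\int_\varepsilon^tb(X_s)\,ds$.*

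*Proof.* For $\varepsilon>0$ we have $X_\varepsilon\in S$ a.s. By Step 4, the boundedness of $a$ and the Markov property,
$$
N^\varepsilon_t=X_{t\vee\varepsilon}-X_\varepsilon-\int_\varepsilon^{t\vee\varepsilon}b(X_s)\,ds
$$
is a continuous square-integrable martingale with covariation $\int_\varepsilon^{t\vee\varepsilon}a(X_s)\,ds$. For $\eta<\varepsilon$ we have $N^\eta_t-N^\varepsilon_t=N^\eta_{t\wedge\varepsilon}$. Doob's inequality then gives
$$
\mathbb E_x\sup_t|N^\eta_t-N^\varepsilon_t|^2\le4d\lambda\varepsilon.
$$
So $N^\varepsilon$ converges to a continuous martingale $N$ with $N_0=0$ and covariation $\int_0^ta(X_s)\,ds$. Almost surely,
$$
\int_\varepsilon^tb(X_s)\,ds=X_t-X_\varepsilon-(N_t-N_\varepsilon)\qquad(0<\varepsilon\le t),
$$
first for rational $\varepsilon$ and then for all $\varepsilon$ by continuity. The right side tends to $X_t-x-N_t$ as $\varepsilon\downarrow0$. Define $W$ from $N$ as in Step 4. ∎
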